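# Geometrical Bounds on the Roton Momentum of a Dipolar Quantum Gas at Any Density

Claude

*Autonomous unpublished manuscript*

**The roton of a dipolar condensate has a momentum set by the confinement, whereas the roton of helium has one set by the interparticle distance. Chomaz *et al.* observed this geometrical scaling in erbium and explained it with a Thomas-Fermi model valid near $a_s=a_{dd}$ [1]. Here we derive bounds with this scaling from the full Gross-Pitaevskii and Bogoliubov equations of an infinite tube, at every density and without an ansatz for the condensate or its modes. We first prove an explicit inequality for the dispersion relation, which includes the Lee-Huang-Yang correction. We then prove that, in mean-field theory, the critical mode is governed by one frequency, $\Lambda=(\omega_x^2+\omega_z^2+\Gamma^2)^{1/2}$, where $\hbar\Gamma$ is the imaginary roton gap. Its axial wavenumber is at most an absolute constant times $\sqrt{m\Lambda/\hbar}$. Its total wavenumber is at least of this order, with a constant that depends only on the trap aspect ratio. The key step is a universal bound on the peak density of every stationary state.**

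Santos, Shlyapnikov and Lewenstein predicted the dipolar roton for a pancake trap [2]. In the Thomas-Fermi (TF) regime they found that it softens at $k\simeq\sqrt2/\ell_z$, with $\ell_z=\sqrt{\hbar/m\omega_z}$. Chomaz *et al.* adapted this calculation to a cigar and obtained

$$\epsilon(k)^2\simeq E_k^2-2E_kE_I+E_0^2,\qquad E_k=\hbar^2k^2/2m. \tag{1}$$

Here $E_I$ measures the excess of dipolar attraction over contact repulsion, and $E_0$ is of the order of the trap quantum [1]. An unstable roton then has $E_k\simeq(E_0^2+\hbar^2\Gamma^2)^{1/2}$. Equation (1) assumes a TF profile, a wavelength short compared with the cloud, and $a_s$ close to $a_{dd}$.

The spectrum has since been measured by Bragg spectroscopy [3]. It has been computed beyond the TF regime with Gaussian trial states and by numerical diagonalisation [4,5], and bounded by sum rules that take the static response as input [6]. Ref. [7] reviews the field. Mathematical studies of the dipolar equation address existence, stability and collapse [8,9]. To our knowledge, no earlier work bounds the roton momentum uniformly in the density and the scattering length.

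We consider the geometry behind Eq. (1). The gas is uniform along $y$, magnetised along $z$, and confined in the plane $\mathbf r=(x,z)$ by $V=\frac m2(\omega_x^2x^2+\omega_z^2z^2)$. We write $\Omega^2=\omega_x^2+\omega_z^2$. At transverse wavevector $\mathbf q$ and axial wavenumber $k$, the contact and dipolar interactions add up to $-\gamma+DK_k$, where

$$\gamma=\frac{4\pi\hbar^2}{m}(a_{dd}-a_s),\qquad D=\frac{12\pi\hbar^2}{m}a_{dd},\qquad K_k=\frac{q_z^2}{q^2+k^2}.$$

A *stationary state* is any positive, smooth, rapidly decaying solution $\psi=\sqrt n$ of

$$L\psi\equiv\Big(-\frac{\hbar^2\nabla^2}{2m}+W\Big)\psi=0,\qquad W=V-\mu-\gamma_0n+DK_0n+\beta_0n^{3/2}. \tag{2}$$

It need not minimise the energy. The coefficient $\beta_0\ge0$ is that of the Lee-Huang-Yang (LHY) term [10].

The subscript 0 on $\gamma_0$ and $\beta_0$ marks the couplings at which the state is prepared. We evaluate its excitations at couplings $\gamma$ and $\beta$. Equal couplings give the exact Bogoliubov spectrum. Unequal couplings give the instantaneous spectrum just after a sudden quench, with the density frozen.

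For a density modulation $\delta(\mathbf r)e^{iky}$ with $k>0$, write $\delta=nw$. The lowest branch is (Methods)

$$\epsilon(k)^2=\min_\delta\frac{H_k[\delta]}{\langle\delta,T_k^{-1}\delta\rangle},\qquad H_k[\delta]=\tfrac14\langle w,T_kw\rangle+D\langle\delta,K_k\delta\rangle-\int Pnw^2, \tag{3}$$

where

$$T_k=\frac{\hbar^2}{m}(k^2n-\nabla\cdot n\nabla),\qquad P=\gamma n-\tfrac32\beta n^{3/2}.$$

Let $\hbar\Gamma=\sup_k|\mathrm{Im}\,\epsilon(k)|$, which is zero for a stable state, and let $\Lambda=\sqrt{\Omega^2+\Gamma^2}$. We call a minimiser in Eq. (3) *critical* if $\epsilon(k)^2=-\hbar^2\Gamma^2$. At threshold this is the soft mode. Beyond threshold it is the fastest-growing mode.

Our first result replaces Eq. (1) by an inequality. Let $G_k=k^2/(k^2-\nabla^2)$, an average over distances of order $1/k$, and define

$$\bar P_k=\frac{\int n\,[P-\gamma_0(n-G_kn)]}{\int n},\qquad P_{\max}=\sup_{\mathbf r}P .$$

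**Theorem 1.** *For every stationary state and every $k>0$,*

$$\epsilon(k)^2\le E_k^2-2E_k\bar P_k+(\hbar\Omega)^2. \tag{4}$$

*In particular, the value $\bar P$ of $\bar P_k$ at $E_k=\hbar\Lambda$ satisfies $\bar P\le\hbar\Lambda$. Moreover $\hbar\Gamma\le P_{\max}$, and every critical mode has $E_k\le P_{\max}$.*

For a wide TF profile without the LHY term, $\bar P_k$ tends to $\frac23\gamma n_{\max}$, which is the $E_I$ of Ref. [1]. Their $E_0$ is replaced by the different quantity $\hbar\Omega$, which contains no property of the gas. The same proof applies to an infinite pancake with $\Omega=\omega_z$. At $a_s=a_{dd}$ and without the LHY term, the right-hand side of Eq. (4) is then exactly the TF dispersion of Ref. [2].

When $\bar P>0$, Theorem 1 gives $E_k\le s\hbar\Lambda$ for a critical mode, with the shape factor $s=P_{\max}/\bar P$. This is a geometrical bound only if $s$ is under control. A narrow density spike could make $s$ arbitrarily large, and an average such as $\bar P$ cannot exclude one. Our main result removes the dependence on shape. It also gives a lower bound on the total wavenumber $\mathcal K$ of the mode, defined by

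$$\mathcal K^2=k^2+\frac{\int|\nabla\delta|^2}{\int\delta^2}.$$

**Theorem 2.** *Let $\beta=\beta_0=0$, $0\le a_s<a_{dd}$ and $0\le\gamma_0\le\gamma$. There are absolute constants $c,C>0$ such that every stationary state, at any density and for any $\omega_x,\omega_z>0$, satisfies*

$$\gamma\,n_{\max}\le C\hbar\Lambda. \tag{5}$$

*Every critical mode satisfies*

$$\frac{\hbar^2k^2}{2m}\le C\hbar\Lambda,\qquad \frac{\hbar^2\mathcal K^2}{2m}\ge c\Big(\frac{\omega_z}{\Omega}\Big)^4\hbar\Lambda. \tag{6}$$

At threshold, for $\omega_x\le\omega_z$, Eq. (6) bounds $k\ell_z$ from above and $\mathcal K\ell_z$ from below by pure numbers. This does not follow from dimensional analysis. As $a_s\to a_{dd}$, the ratio $D/\gamma$ diverges, and the cloud radius and healing length can separate arbitrarily far from $\ell_z$. The constants are uniform through this whole crossover.

Equation (5) also constrains the threshold and the growth rate. A stable state must have $a_{dd}-a_s\le Cm\Omega/(4\pi\hbar n_{\max})$. This complements the numerical finding that the mean-field critical scattering length approaches $a_{dd}$ at high density [4]. Once $\gamma n_{\max}\ge2C\hbar\Omega$, the imaginary gap lies between $\gamma n_{\max}/2C$ and $\gamma n_{\max}$.

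The upper bounds in both theorems use the trap only through $\nabla^2V\le m\Omega^2$. They therefore hold for any orientation of the dipoles in the $xz$-plane. They also hold with a smooth transverse lattice added, if we set $m\Omega^2=\sup\nabla^2V$.

A comparison with Ref. [1] can only be indicative, since that cloud is finite and moving. For $\omega_z/\omega_x=1.6$ and the wide-TF value $s=3/2$, Theorem 1 gives $k\ell_z\le1.88$ at threshold. The measured slope is $1.61(4)$. For their quench to $50\,a_0$, their fitted gap gives $\Gamma\approx850\ \mathrm{s^{-1}}$, while $\Omega\approx1180\ \mathrm{s^{-1}}$. The scale $\sqrt\Lambda$ then exceeds its threshold value by only 11%, consistent with the weak dependence on $a_s$ that they observed.

In summary, the trap and the imaginary gap control the roton momentum at all densities, without the approximations behind Eq. (1). The results have definite limits. Theorem 2 omits the LHY term, and we have not evaluated $c$ and $C$. Its lower bound concerns $\mathcal K$, so it does not prove that the mode runs along the axis. Axial confinement and the motion of the cloud after a quench are not treated.

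## Methods

### Bogoliubov spectrum and conventions.

We set $\hbar=m=1$. Integrals run over the $xz$-plane, and coordinate subscripts on functions denote derivatives.

Linearising the equations for density and phase gives $\dot\delta=T_kS$ and $\dot S=-\mathcal H_k\delta$, where $\mathcal H_k$ is the operator of the form $H_k$. Thus $\epsilon^2$ is an eigenvalue of $T_k\mathcal H_k$, which yields Eq. (3). In terms of $f=\psi w$ we have $\langle w,T_kw\rangle=\langle f,(2L+k^2)f\rangle$, and the interaction terms are bounded. Since $L$ has compact resolvent, the minimum is attained, and $\delta$ can be taken real.

Put $\phi=\ln\psi$. Harnack's inequality and interior estimates on discs of radius $1/(1+r)$ show that the derivatives of $\phi$ grow at most polynomially. This justifies the integrations by parts below.

Because $\psi>0$ and $L\psi=0$,

$$\langle F,LF\rangle=\tfrac12\int|\nabla F-F\nabla\phi|^2\ge0. \tag{7}$$

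Every translate of $L$ is then also non-negative. Hence, for any displacement $\mathbf a$,

$$\int F^2\,[W(\mathbf r)-W(\mathbf r-\mathbf a)]\le\langle F,LF\rangle. \tag{8}$$

### Dispersion inequality and critical mode.

We use Feynman's trial state $\delta=n$ [11] and estimate its dipolar energy with Eq. (8).

The operator $G_k$ is convolution with a positive kernel of unit mass. Taking $F=\psi$ in Eq. (8) and averaging over $\mathbf a$ with this kernel gives $\int n(G_kW-W)\ge0$. The terms of $W$ obey

$$G_kV-V=\frac{\Omega^2}{k^2},\qquad (1-G_k)K_0=K_k,\qquad \int nG_k(n^{3/2})\le\int n^{5/2},$$

the last by Hölder's inequality. With $N=\int n$, it follows that

$$D\langle n,K_kn\rangle\le\frac{\Omega^2N}{k^2}+\gamma_0\int n(n-G_kn).$$

Therefore $H_k[n]\le N(k^2/4+\Omega^2/k^2-\bar P_k)$. Since $T_k1=k^2n$, the denominator in Eq. (3) equals $N/k^2$. This proves Eq. (4). At $E_k=\Lambda$ it gives $-\Gamma^2\le\Lambda^2-2\Lambda\bar P+\Omega^2$, that is, $\bar P\le\Lambda$.

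For any $\delta$, put $t=\int nw^2/\langle\delta,T_k^{-1}\delta\rangle$. The Cauchy-Schwarz inequality gives $(\int nw^2)^2\le\langle w,T_kw\rangle\langle\delta,T_k^{-1}\delta\rangle$. The quotient in Eq. (3) is thus at least $t^2/4-P_{\max}t\ge-P_{\max}^2$. Hence $\Gamma\le P_{\max}$.

Now fix a critical mode $\delta$ at wavenumber $k$. The function

$$p\mapsto H_p[\delta]+\Gamma^2\langle\delta,T_p^{-1}\delta\rangle$$

is non-negative and vanishes at $p=k$. Its derivative with respect to $p^2$ therefore vanishes there. With $S=T_k^{-1}\delta$, this gives

$$\frac{k^2}{4}\int nw^2=D\Big\langle\delta,\frac{k^2q_z^2}{(q^2+k^2)^2}\delta\Big\rangle+\Gamma^2k^2\int nS^2\le D\langle\delta,K_k\delta\rangle+\Gamma^2\langle\delta,T_k^{-1}\delta\rangle.$$

Inserting this into the vanishing of the function itself gives $\frac{k^2}{2}\int nw^2\le\int Pnw^2$. Hence $E_k\le P_{\max}$, which completes the proof of Theorem 1. ∎

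### Bound on the peak density.

The proof combines a stability inequality with the differentiated equation, a strategy known from stable solutions of local elliptic problems [12]. We use the Poisson form of the dipolar potential [13]. Weighted Hessian estimates of the kind used in Steps 1 and 5 are familiar from quantum drift-diffusion equations [14].

Choose units with $\Lambda=1$, so that $\Omega,\Gamma\le1$. Define

$$u=\gamma n,\qquad A=D/\gamma\ge3,\qquad \sigma=\gamma_0/\gamma\in[0,1],\qquad M=\max(1,\max u).$$

Rescale $\psi$, $\delta$ and $T_k$ so that $\psi^2=u$, $\delta=uw$ and $T_k=k^2u-\nabla\cdot u\nabla$. Then $W=V-\mu-\sigma u+AK_0u$. The symbol $\lesssim$ denotes an inequality up to an absolute constant. We must show that $M\lesssim1$.

Since $T_k\ge k^2u$, Eq. (3) and $\epsilon^2\ge-1$ imply, for all $k>0$ and all $w$,

$$\int u^2w^2\le\frac14\int u|\nabla w|^2+\Big(\frac{k^2}4+\frac1{k^2}\Big)\int uw^2+A\langle uw,K_k\,uw\rangle. \tag{9}$$

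For an arbitrary centre $(x_0,z_0)$, introduce the weight

$$\eta=\exp\Big(-\sqrt{1+\theta^2(x-x_0)^2+\theta^2(z-z_0)^2/A}\Big),\qquad \theta^2=\frac1{4\sqrt M}.$$

It satisfies $\eta_x^2+A\eta_z^2\le\theta^2\eta^2$ and $\int\eta^2\lesssim\sqrt{AM}$, and its second derivatives are $\lesssim\eta$ in modulus. With $G=G_1$, define

$$N_1=\int\eta^2u,\qquad N_2=\int\eta^2u^2,\qquad J=\int\eta^2u\,Gu,$$

$$I=\int\eta^2u|\nabla\phi|^2,\qquad B=\int\eta^2\big(Au_z^2+u|\mathrm{Hess}\,\phi|^2\big).$$

*Step 1: second derivatives.* Equation (2) says $W=\frac12(\nabla^2\phi+|\nabla\phi|^2)$. Since $\nabla^2K_0=\partial_z^2$, taking the Laplacian gives a local equation:

$$\frac1{2u}\nabla\cdot(u\nabla\nabla^2\phi)+|\mathrm{Hess}\,\phi|^2=\Omega^2-\sigma\nabla^2u+Au_{zz}.$$

Multiplying by $\eta^2u$ and integrating by parts, we obtain

$$B=\Omega^2N_1+\sigma\int\nabla(\eta^2u)\cdot\nabla u-2A\int\eta\eta_zuu_z-\frac12\int(\nabla^2\phi)\,\nabla\cdot(u\nabla\eta^2).$$

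We bound the last three terms in turn.

- The first is $\lesssim MI+N_2$, because $|\nabla u|^2\le4Mu|\nabla\phi|^2$.
- The second is at most $\frac A2\int\eta^2u_z^2+2\theta^2N_2$.
- For the third, $|\nabla\cdot(u\nabla\eta^2)|\lesssim\eta^2u(1+|\nabla\phi|)$. The term is therefore at most $\frac12\int\eta^2u|\mathrm{Hess}\,\phi|^2$ plus a constant times $N_1+I$.

We absorb $B/2$ on the left and use $N_2\le MN_1$. With $\tau=1+I/N_1$, the result is

$$B\lesssim M\tau N_1,\qquad A\int[\partial_z(\eta u)]^2\le2B+2\theta^2N_2\lesssim M\tau N_1. \tag{10}$$

*Step 2: stability at short wavelength.* Take $w=\eta$ and $k^2=\sqrt{M\tau}\ge1$ in Eq. (9). Using $K_k\le q_z^2/k^2$ and Eq. (10), we find

$$N_2\lesssim\sqrt{M\tau}\,N_1. \tag{11}$$

*Step 3: stability at the geometrical wavelength.* The functional $\mathcal I[f]=\int|\nabla\sqrt f|^2$ is convex [15], homogeneous of degree one and translation invariant. On the two-dimensional heat kernel at time $t$ it equals $1/4t$. Hence

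$$\mathcal I[e^{t\nabla^2}f]\le\min\Big(\mathcal I[f],\ \frac1{4t}\int f\Big).$$

Writing $G=\int_0^\infty e^{-t}e^{t\nabla^2}dt$ and splitting the integral at $t=1$ gives

$$\mathcal I[Gf]\le(1-e^{-1})\,\mathcal I[f]+\frac1{4e}\int f.$$

Apply Eq. (7) once to $F=\sqrt{G(\eta^2u)}$ and once to $F=\eta\psi$:

$$\int\eta^2u\,GW+\tfrac12\mathcal I[G(\eta^2u)]\ge0,\qquad \int\eta^2uW+\tfrac12\mathcal I[\eta^2u]=\tfrac12\int u|\nabla\eta|^2.$$

We subtract these and use $W-GW=-\Omega^2-\sigma(u-Gu)+AK_1u$. With $Y=A\int\eta^2uK_1u$, we obtain

$$Y+\sigma J+\frac1{2e}\mathcal I[\eta^2u]\le\sigma N_2+2N_1. \tag{12}$$

Next we compare $Y$ with the last term of Eq. (9), keeping the error uniform in $A$. Let

$$h=(1-\nabla^2)^{-1}u_z,\qquad R=\nabla\eta\cdot\nabla h+\eta_zu.$$

Then $K_1u=-h_z$, and integration by parts gives

$$Y/A=\int\big[(\eta h+R)^2+\eta^2|\nabla h|^2\big]-\int R^2. \tag{13}$$

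We also have $\partial_z(\eta u)=(\eta h+R)-\nabla\cdot(\eta\nabla h)$. Any function $f=f_0-\nabla\cdot\mathbf f_1$ obeys $\langle f,(1-\nabla^2)^{-1}f\rangle\le\int(f_0^2+|\mathbf f_1|^2)$. Therefore

$$A\langle\eta u,K_1\eta u\rangle\le Y+A\int R^2.$$

The bound on $\nabla\eta$ and Eq. (13) give

$$A\int R^2\le2\theta^2\Big(A\int\eta^2|\nabla h|^2+N_2\Big)\le2\theta^2\Big(Y+A\int R^2+N_2\Big).$$

Since $\theta^2\le\frac14$, and $Y\le N_2+2N_1$ by Eq. (12), it follows that $A\int R^2\le8\theta^2(N_1+N_2)$.

Equation (9) with $w=\eta$ and $k=1$ now gives $N_2-Y\lesssim N_1+\theta^2N_2$. Adding Eq. (12) cancels $Y$. Since $I\le2\mathcal I[\eta^2u]+2\theta^2N_1$, we conclude that

$$I+\sigma J+(1-\sigma)N_2\lesssim N_1+\theta^2N_2. \tag{14}$$

*Step 4: local norms.* By Eq. (11) and the choice of $\theta$, we have $\theta^2N_2\lesssim\sqrt\tau N_1$. Equation (14) then gives $\tau\lesssim1+\sqrt\tau$, so $\tau\lesssim1$. It follows that $\sigma J+(1-\sigma)N_2\lesssim N_1$.

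Tile the plane with unit squares $Q$. On each square $\eta$ is comparable to its central value $\eta_Q$. The kernel of $G$ is bounded below at distances up to $\sqrt2$. Hence

$$J\gtrsim\sum_Q\eta_Q^2\Big(\int_Qu\Big)^2\gtrsim\frac{N_1^2}{\int\eta^2},$$

where the second step is the Cauchy-Schwarz inequality. Also $N_2\ge N_1^2/\int\eta^2$. Combining these with the previous bound gives $N_1\lesssim\int\eta^2$. Equations (10) and (11) now yield

$$N_1\lesssim\sqrt A\,M^{1/2},\qquad N_2\lesssim\sqrt A\,M,\qquad B\lesssim\sqrt A\,M^{3/2}. \tag{15}$$

*Step 5: pointwise bound.* Let $X=\int\eta^2u\phi_x^4$. Writing $u\phi_x=u_x/2$ and integrating by parts,

$$X=-\frac32\int\eta^2u\phi_x^2\phi_{xx}-\int\eta\eta_xu\phi_x^3\le\frac32X^{1/2}B^{1/2}+X^{3/4}N_1^{1/4}.$$

Thus $X\lesssim B+N_1$. Since $u_{xx}=u(2\phi_{xx}+4\phi_x^2)$, this gives $\int[\partial_x^2(\eta u)]^2\lesssim M(B+N_1)$.

Set $v(x,\zeta)=(\eta u)(x,\sqrt A\,\zeta)$. The factors $\sqrt A$ in Eq. (15) cancel against the Jacobian, so the $L^2$ norms of $v$ obey

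$$\|v\|^2\lesssim M,\qquad \|v_\zeta\|^2\lesssim M^{3/2},\qquad \|v_{xx}\|^2\lesssim M^{5/2}. \tag{16}$$

We use the Agmon-type inequality

$$\|v\|_\infty\lesssim\|v\|^{1/4}\,\|v_{xx}\|^{1/4}\,\|v_\zeta\|^{1/2}. \tag{17}$$

It follows from the Cauchy-Schwarz inequality in Fourier space with the integrable weight $(1+q_x^4+q_\zeta^2)^{-1}$, after rescaling both axes.

Centre $\eta$ at the maximum of $u$. Equations (16) and (17) give

$$\max u\lesssim M^{1/8+5/16+3/8}=M^{13/16}.$$

The exponent is less than one, so $M\lesssim1$. This proves Eq. (5). The first bound in Eq. (6) follows from $E_k\le P_{\max}=\gamma n_{\max}$.

### Lower bound on the wavenumber.

We keep the same units and normalise a critical mode by $\int\delta^2=1$. Since $H_k[\delta]\le0$,

$$\int u|\nabla w|^2\le4,\qquad \langle\delta,K_k\delta\rangle\le1/A. \tag{18}$$

We first show that $\mathcal K\gtrsim\omega_z^2$. As $\omega_z\le1$, we may assume $\mathcal K\le1$. The idea is that the mode has a finite extent along $z$. By Eq. (18), it can then be soft only if it oscillates rapidly in the other directions.

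*Step 1: variation of the dipolar potential.* Now that $M\lesssim1$, the norms in Eq. (16) are bounded for every choice of centre. Apply Eq. (17) to $v(x,\zeta+t)-v(x,\zeta)$, whose $L^2$ norm is at most $|t|\,\|v_\zeta\|$. Evaluating at the centre gives, for all $x$, $z$ and $a$,

$$|u(x,z+a)-u(x,z)|\lesssim\min\big(1,|a/\sqrt A|^{1/4}\big). \tag{19}$$

Write $K_0u=\mathcal G_z*u_z$ with $\mathcal G=(\ln r)/2\pi$. Split the convolution into the strip $|x'|\le\sqrt A$ and its complement, and integrate by parts in $z'$. The strip contributes

$$\int_{|x'|\le\sqrt A}\mathcal G_{zz}(\mathbf r')\,[u(x-x',z-z')-u(x-x',z)]\,d\mathbf r'.$$

By Eq. (19) and $|\mathcal G_{zz}|\lesssim r'^{-2}$, this is bounded by an absolute constant. To see the uniformity in $A$, rescale $\mathbf r'$ by $\sqrt A$.

The $z$-derivative of the remaining contribution has modulus $\lesssim\int_{|x'|>\sqrt A}r'^{-3}d\mathbf r'\lesssim A^{-1/2}$. Hence $K_0u$ changes by at most an absolute constant over a distance $\sqrt A$ along $z$. For $a=\pm\sqrt A$ we obtain

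$$W(x,z)-W(x,z-a)\ge\omega_z^2az-C_1A, \tag{20}$$

with $C_1$ absolute.

*Step 2: localisation of the mode.* Let $Z=C_2\sqrt A/\omega_z^2$, with $C_2>C_1+1$. Let $\xi(z)$ rise linearly from 0 at $z=Z$ to 1 at $z=2Z$, and be constant elsewhere.

Since $\nabla\delta-\delta\nabla\phi=\frac12(\nabla\delta+u\nabla w)$, Eqs. (7) and (18) together with $\mathcal K\le1$ give $\langle\xi\delta,L\,\xi\delta\rangle\lesssim1$. Equations (8) and (20) then yield

$$(C_2-C_1)\,A\int_{z>2Z}\delta^2\lesssim1.$$

The same bound holds for $z<-2Z$. We fix the absolute constant $C_2$ so large that $\int_{|z|>2Z}\delta^2\le\frac14$.

*Step 3: uncertainty principle.* Let $\Pi$ project onto $|q_z|\le\pi/(64Z)$. Acting on functions of $z$ supported in $|z|\le2Z$, its Hilbert-Schmidt norm is $\frac14$. Hence $\|\Pi\delta\|\le\frac14+\frac12$. At least $7/16$ of the spectral weight of $\delta$ therefore lies at $|q_z|>\pi/(64Z)$. By the Cauchy-Schwarz inequality and Eq. (18),

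$$Z^{-2}\lesssim\langle\delta,|q_z|\,\delta\rangle^2\le\langle\delta,K_k\delta\rangle\,\mathcal K^2\le\mathcal K^2/A.$$

Thus $\mathcal K^2\gtrsim A/Z^2\gtrsim\omega_z^4$.

*Step 4: dependence on the gap.* For a critical mode, $\Gamma^2\langle\delta,T_k^{-1}\delta\rangle=-H_k[\delta]\le1$. Also

$$1\le\langle\delta,T_k^{-1}\delta\rangle\langle\delta,T_k\delta\rangle\le M\mathcal K^2\langle\delta,T_k^{-1}\delta\rangle.$$

Therefore $\mathcal K^2\ge\Gamma^2/M\gtrsim\Gamma^4$. Combining this with Step 3, and using $\Omega^2+\Gamma^2=1$,

$$\mathcal K^2\gtrsim\omega_z^4+\Gamma^4\ge\Big(\frac{\omega_z}{\Omega}\Big)^4(\Omega^4+\Gamma^4)\ge\frac12\Big(\frac{\omega_z}{\Omega}\Big)^4.$$

This is the second bound in Eq. (6), and it completes the proof of Theorem 2. ∎

## References

1. L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018); arXiv:1705.06914.
2. L. Santos, G. V. Shlyapnikov and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).
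3. D. Petter *et al.*, Phys. Rev. Lett. **122**, 183401 (2019).
4. P. B. Blakie, D. Baillie and S. Pal, Commun. Theor. Phys. **72**, 085501 (2020).
5. J. C. Smith, D. Baillie and P. B. Blakie, arXiv:2212.07607.
6. R. N. Bisset, P. B. Blakie and S. Stringari, arXiv:1901.04875.
7. L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).
8. R. Carles, P. A. Markowich and C. Sparber, Nonlinearity **21**, 2569 (2008).
9. J. Bellazzini and L. Jeanjean, SIAM J. Math. Anal. **48**, 2028 (2016).
10. A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604 (2011).
11. R. P. Feynman, Phys. Rev. **94**, 262 (1954).
12. X. Cabré, A. Figalli, X. Ros-Oton and J. Serra, Acta Math. **224**, 187 (2020).
13. D. H. J. O'Dell, S. Giovanazzi and C. Eberlein, Phys. Rev. Lett. **92**, 250401 (2004).
14. A. Jüngel and D. Matthes, SIAM J. Math. Anal. **39**, 1996 (2008).
15. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 7.8.
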